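# A short proof of the characterization of truthful mechanisms for value maximizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilkens, Cavallo, Niazadeh and Taggart characterize the single-parameter mechanisms that are truthful almost everywhere for value maximizers: the allocation is monotone, and the unit price is the least bid that gets the same allocation. We give a proof of a few lines by working instead with the least bid that gets *at least* the same allocation. The proof needs no regularity of the allocation rule. It also accounts exactly for the exceptional null set, and applies unchanged to bidders with budgets.

## 1. Background and contribution

A value maximizer wants the most valuable outcome she can afford, and uses price only to break ties. Aggarwal, Muthukrishnan, Pál and Pál [1] observed that the generalized second price auction is truthful for such bidders.

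The main theorem of Wilkens, Cavallo, Niazadeh and Taggart [2, Theorem 3.1] extends this observation to a characterization for general single-parameter domains. It is the analogue of the quasilinear characterization of Myerson [4] and Archer and Tardos [5]. The results of [2] on revenue and on the generalized second price auction rest on it.

The theorem appears with the same proof in [3, Theorem 3], and I know of no other proof. Related characterizations concern different preferences:

- value bidders with no preference for lower prices [6];
- profit maximizers with return-on-investment constraints [7, 8];
- continuous non-quasilinear preferences [9].

This note contributes two things.

1. **A shorter, self-contained proof of both directions.** The earlier proof bounds the price by two different thresholds and must then show that they coincide. Here both bounds are the same number, so that step disappears.
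2. **An exact equivalence (Theorem 2).** It says what a truthful mechanism may do on a null set of bids. This matters because every type can deviate to those bids.

Read literally, the statement printed in [2] needs three small corrections. Section 5 shows by example that each is forced. It also gives the conclusion that holds with no normalization of payments.

## 2. Model and statement

Fix a bidder and the bids of the others. Her types and bids range over an interval $T\subseteq[0,\infty)$ with left endpoint $0$. (Other intervals are treated in Section 6.) Bid $z$ receives a *bundle*, consisting of an allocation $x(z)\ge0$ and a payment $p(z)\in\mathbb R$. The functions $x$ and $p$ are arbitrary.

Type $v>0$ can *afford* a bundle $(x,p)$ if $p\le vx$. Her preferences are those of [2, Definition 2.2]:

- Affordable bundles beat unaffordable ones.
- Affordable bundles are ranked by larger allocation, then by lower payment.
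- Unaffordable bundles are ranked by lower payment, then by larger allocation.

Call a type $v>0$ **honest** if no bid gives her a strictly better bundle than bidding $v$. The mechanism is **DSIC-AE** if Lebesgue-almost every type is honest. With several bidders, this is required for each bidder and each profile of the others' bids, so it suffices to treat one at a time.

The mechanism is **normalized** if $0\le p(z)\le z\,x(z)$ for all $z$. These are the usual conditions of no positive transfers and individual rationality.

The monotonicity and pricing conditions at a type $v$ are

$$x(z)>x(v)\ \Longrightarrow\ z>v\qquad\text{for all } z\in T, \tag{M}$$

$$p(v)=x(v)\,s(v),\qquad\text{where } s(v)=\inf\{z: x(z)=x(v)\}. \tag{P}$$

**Theorem 1** ([2, Theorem 3.1]).

(a) *If* (M) *holds at almost every type and payments are given by* (P)*, then the mechanism is normalized and DSIC-AE.*

(b) *If a normalized mechanism is DSIC-AE, then* (M) *and* (P) *hold at every honest type, and hence almost everywhere.*

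## 3. The proof

For a normalized mechanism, let $q(z)=p(z)/x(z)$ be the unit price, with $q(z)=0$ when $x(z)=0$. Then $p=qx$ and $0\le q(z)\le z$. Type $v$ can afford bid $z$ exactly when $q(z)\le v$. In particular she can afford her own bundle. So, by definition, she is honest if and only if, for all $z$,

$$q(z)\le v\ \Longrightarrow\ x(z)\le x(v), \tag{H1}$$

$$x(z)=x(v)\ \Longrightarrow\ q(v)\le q(z). \tag{H2}$$

Define

$$t(z)=\inf\{w: x(w)\ge x(z)\},\qquad X(v)=\sup_{z\le v}x(z).$$

Condition (M) says that $x(v)=X(v)$.

**Theorem 2.** *A normalized mechanism is DSIC-AE if and only if*

$$x=X\ \text{ a.e.},\qquad q=t\ \text{ a.e.},\qquad q\ge t\ \text{ everywhere}.$$

**Proof.** *Only if.* An honest type $v$ can afford every bid $z\le v$, so $x(v)=X(v)$ by (H1). Hence any $z\le v$ with $x(z)\ge x(v)$ has $x(z)=x(v)$, and (H2) gives $q(v)\le q(z)\le z$; thus $q(v)\le t(v)$.

For an arbitrary bid $z$, every honest $w<t(z)$ has $x(w)<x(z)$, so $w<q(z)$ by (H1). Honest types are dense and $q\ge0$, so $t(z)\le q(z)$.

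*If.* The nondecreasing function $X$ has only countably many jumps, so almost every interior $v$ satisfies $q(v)=t(v)$ and $x(v)=X(v)=X(v+)$. For such $v$, conditions (H1) and (H2) are the two lines

$$q(z)\le v\ \Longrightarrow\ t(z)\le v\ \Longrightarrow\ x(z)\le X(v+)=x(v),$$

$$x(z)=x(v)\ \Longrightarrow\ q(v)=t(v)=t(z)\le q(z).$$

The first line uses only the definition of $t$: if $t(z)\le v$, then below every $u>v$ there is a bid whose allocation is at least $x(z)$. ∎

**Proof of Theorem 1.** We always have $t(v)\le s(v)\le v$. Under (M) we have $t(v)=s(v)$, because both infima may be restricted to bids at most $v$.

For (b), the proof above gave (M) and $q(v)=t(v)$ at every honest $v$.

For (a), the payments (P) are normalized, with $q=s$ where $x>0$ and $q=t=0$ where $x=0$. So $q\ge t$, with equality wherever (M) holds, and Theorem 2 applies. ∎

The proof is now complete. Nothing in it depends on the remaining sections.

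## 4. Comparison with the earlier proof

**Necessity.** The proof in [2, 3] places the unit price between

$$\sup\{z:x(z)<x(v)\}\qquad\text{and}\qquad\inf\{z:x(z)=x(v)\}.$$

It asserts that the first number is at least the second, and deduces monotonicity and the price formula.

That assertion needs an argument of its own, since it fails for general $x$. If $x$ equals $0,2,1$ on $(0,1),[1,2),[2,\infty)$ respectively, then at $v=2$ the two numbers are $1$ and $2$. One can repair the step by establishing monotonicity first. One must also treat the lowest allocation, where the first set is empty. Finally, one must restrict both sets to honest types, since DSIC-AE gives no incentive constraint for the others.

With the threshold $t$, there are no two numbers to match and no empty set. The bound $q\ge t$ holds at every bid, honest or not, and its proof does not use monotonicity. Monotonicity itself takes one sentence.

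**Sufficiency.** The earlier proof examines three kinds of deviation and then isolates a boundary case. Here the single inequality $q\ge t$ gives both incentive conditions, in one line each. It does so even when $x$ is monotone only in the almost-everywhere sense.

**Ideas taken from elsewhere.** Bounding the price from both sides, and discarding the jumps of a monotone function, come from [2]. Unit prices are used in [3], and the observation that individual rationality makes every lower report affordable is explicit in [8]. The threshold $t$ is the usual generalized inverse of $x$, evaluated at $x(z)$. The implication $t(z)\le v\Rightarrow x(z)\le X(v+)$ is the familiar inequality for quantile functions.

## 5. The statement is at full strength

Theorem 1 differs from the printed statement in three ways. None weakens the "if" direction, and without any one of them the "only if" direction is false.

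In the examples, $T=(0,\infty)$. The *posted price* mechanism gives the bundle $(1,1)$ to bids $z\ge1$ and $(0,0)$ to all other bids. Every type is honest in it.

**Monotonicity is weak.** The printed condition has "$\Leftrightarrow$" in (M), which the posted price violates at every type. The intended meaning is clearly the weak one: the proof in [2] says "nondecreasing", and the theorem is applied there to step functions.

**The price formula is necessary only almost everywhere.** In the posted price, raise the payment of the single bid $2$ to $2$. The mechanism stays normalized and every other type stays honest, but (P) fails at $2$.

On the other hand, (P) almost everywhere is not sufficient. Lower the payment of bid $2$ to $0$ instead. Then (M) holds everywhere and (P) fails only at $2$, yet every other type gains by bidding $2$. The condition $q\ge t$ in Theorem 2 is exactly what separates these two examples.

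**A normalization is needed.** The constant mechanism $x\equiv1$, $p\equiv c$ is truthful for every real $c$, but satisfies (P) only for $c=0$. Taking $c>0$ and $c<0$ shows that neither normalization inequality can be dropped. The proof in [2] uses individual rationality without listing it as a hypothesis.

Among honest types, the price of the lowest allocation is all that the normalization controls. For completeness, here is the necessity statement without it.

**Proposition 3.** *Let $(x,p)$ be any DSIC-AE mechanism on any interval $T\subseteq[0,\infty)$, and let $H$ be its set of honest types. Then $x$ is nondecreasing on $H$. If $v\in H$ and $x(v)$ is not the minimum of $x$ on $H$, then*

$$p(v)=x(v)\inf\{w\in H:x(w)=x(v)\}.$$

**Proof.** Take $u,v\in H$ with $x(u)<x(v)$, and put $c=p(v)/x(v)$. Type $u$ does not prefer the larger bundle of $v$, so that bundle is unaffordable to $u$ and costs more than her own. Type $v$ does not prefer the cheaper bundle of $u$, so $v$ can afford her own bundle. Thus

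$$u<c\le v, \tag{$*$}$$

which proves monotonicity on $H$.

All honest types with allocation $x(v)$ pay the same amount, since otherwise one would imitate another. By $(*)$, each of them is at least $c$.

Conversely, let $w\in[c,v]$ be honest. Then $x(w)\le x(v)$ by monotonicity, and $x(w)<x(v)$ would give $w<c$ by $(*)$. So $x(w)=x(v)$. Since $H$ is dense and contains $v$, the infimum equals $c$. ∎

## 6. Two variants with the same proof

The proof of Theorem 2 uses only (H1), (H2) and the bounds $\inf T\le q(z)\le z$.

**Types bounded away from zero.** Suppose $\ell=\inf T>0$. Use the normalization $\ell x(z)\le p(z)\le zx(z)$, and set $q(z)=\ell$ where $x(z)=0$. Theorems 1 and 2 then hold with the same proofs, with $\ell$ in place of $0$ as the lowest value of $q$ and $t$.

**Budgets.** In [2, Theorem 3.3], whose proof is omitted there, the private type is a budget. The bidder has a public ranking $\preceq$ of countably many outcomes $o_1,o_2,\dots$, and wants the best outcome within her budget, at the lowest price.

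If bid $z$ yields outcome $f(z)$, put

$$x(z)=\sum_{k:\ o_k\preceq f(z)}2^{-k},\qquad q(z)=p(z).$$

Then $x$ represents the ranking. Under the normalization $0\le p(z)\le z$, honesty is again exactly (H1) and (H2). So Theorem 2 holds verbatim, and Theorem 1 holds with (P) replaced by $p(v)=s(v)$. That is, the price is the infimum of the budgets that obtain an equally ranked outcome.
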